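\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Ball}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathfrak K}
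\newcommand{\T}{\mathcal T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathsf Y}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\vs}{\varsigma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[Tomography of long-range collision laws]{Tomography of Landau and non-cutoff Boltzmann collision laws from boundary fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse kinetic problems, Landau equation, non-cutoff Boltzmann equation, renormalized solutions, high-velocity asymptotics, X-ray transform}
\subjclass[2020]{35R30, 35Q20, 82C40, 44A12}

\begin{document}

\begin{abstract}
We consider a gas in a bounded convex domain whose collisions are governed by the Boltzmann operator without angular cutoff, by the Landau operator, or by their sum. We prove that the outgoing particle flux determines the collision law as a function of time, position, relative speed, and deflection angle. All inverse power potentials and the Landau--Coulomb operator are included, and the dependence on position need only be measurable. The gas is probed by fast beams. The collision rate is infinite, so an expansion in the number of collisions is not available. We obtain the leading term of the flux from a renormalized inequality, the entropy inequality, and conservation of mass. The result therefore holds for every solution with these properties, and it does not require uniqueness for the forward problem. We construct such solutions, give a reconstruction formula, and prove H\"older stability for the transport cross sections and uniqueness from local data.
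\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the recovery of a long-range collision law from measurements on the boundary of a gas. If particles interact through a potential of infinite range, the Boltzmann kernel is not integrable at small deflection angles. For the Coulomb potential the small angles dominate, and the Boltzmann operator is replaced by the Landau operator. In both cases collisions act as a nonlinear diffusion in velocity. The known uniqueness theorems for the kernel of the nonlinear Boltzmann equation exclude these models by an angular cutoff \cite{LUY,LO,LY,LL}.

We use an idea of Lin and Liu \cite{LL}, who recover a reactive kernel with bounded collision rates. A beam is given a large common velocity $Re$. This does not change the relative velocities inside the beam, but it reduces the time spent in the domain to $O(R^{-1})$. In \cite{LL} the flux is then expanded in the number of collisions. Here a particle undergoes infinitely many collisions during the crossing, however short it is, and the collision operator loses up to two derivatives. We show that the leading term of the flux can still be identified, for a very weak notion of solution.

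\para{The model and boundary measurements} Let $\Omega\subset\R^3$ be a bounded convex $C^1$ domain, with $\ol\Omega$ contained in the ball $\Ball_d=\{|x|<d\}$. The density $F(t,x,v)\ge0$ satisfies
\begin{equation}\label{eq:model}
\Y F=Q(F,F),\qquad \Y=\p_t+v\cdot\nabla_x,\qquad Q=Q_B+Q_L.
\end{equation}
With $z=v-v_*$ and $r=|z|$, the two operators are
\begin{align*}
Q_B(f,h)(v)&=\int_{\R^3}\int_{\Sph}B(t,x,r,\theta)\big[f(v_*')h(v')-f(v_*)h(v)\big]\,d\sigma\,dv_*,\\
Q_L(f,h)(v)&=\nabla_v\cdot\int_{\R^3}\Lambda(t,x,r)(r^2\mathrm{Id}-z\otimes z)\big[f(v_*)\nabla h(v)-h(v)\nabla f(v_*)\big]\,dv_*.
\end{align*}
Here $v'=\frac12(v+v_*+r\sigma)$, $v_*'=v+v_*-v'$, and $\cos\theta=\sigma\cdot z/r$. Since the particles are identical, $Q_B(F,F)$ depends only on $B(\theta)+B(\pi-\theta)$. We remove this ambiguity in the usual way, by taking $B$ supported in $\theta\le\pi/2$. The unknown is the \emph{collision law}
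\begin{equation}\label{eq:law}
\m(t,x,r;d\theta)=2\pi B(t,x,r,\theta)\sin^2(\theta/2)\sin\theta\,d\theta+4\Lambda(t,x,r)\,\delta_0(d\theta),
\end{equation}
a finite measure on $I=[0,\pi/2]$. Its atom at zero gives $\Lambda$, and the rest gives $B$.

The admissible class $\K$ is specified in Definition~\ref{def:class}. It contains the laws with
\begin{equation}\label{eq:examples}
\begin{aligned}
B&=a_1(t,x)r^\gamma b(\theta),&& 0\le b(\theta)\sin\theta\le C\theta^{-1-2s},\quad 0<s<1,\quad -3\le\gamma\le2-2s,\\
\Lambda&=a_2(t,x)r^{\gamma'},&& -3\le\gamma'\le0,
\end{aligned}
\end{equation}
where $a_1,a_2\ge0$ are bounded, measurable, and uniformly Lipschitz in $t$. This covers hard spheres, every repulsive potential $|x|^{-p}$ with $p>1$ (for which $\gamma=1-4/p$ and $s=1/p$), and the Landau--Coulomb operator $\gamma'=-3$. A general law in $\K$ has no product structure.

Let $\nn$ be the outward unit normal and $\Gamma_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm\nn(x)\cdot v>0\}$. The domain is empty at $t=0$. We prescribe $F=G$ on $\Gamma_-$ and measure the flux
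\[
J(t,x,v)=(\nn(x)\cdot v)\,\gamma_+F(t,x,v),\qquad (x,v)\in\Gamma_+,
\]
where $\gamma_+F$ is the outgoing trace. We set $\m=0$ for $x\notin\Omega$ and continue $F$ outside $\Omega$ by free transport. By convexity, a particle that has left does not return. The inflow problem thus becomes a Cauchy problem in $\R^3\times\R^3$ whose initial datum $F_0$ is the beam before it enters $\Omega$. We work with the \emph{admissible solutions} of Definition~\ref{def:solution}. They are required to satisfy only the standard a priori bounds and a consequence of the renormalized formulation with defect measure of Alexandre and Villani \cite{AV}.

\para{The incoming data and detector responses} For $e\in\Sph$, let $P_e$ be the orthogonal projection onto $e^\perp$, and set
\[
Z_e=\{y:-3d<y\cdot e<-2d,\ |P_ey|<2d\}.
\]
Fix $\zeta_e\in C_c^\infty(Z_e;[0,1])$, obtained by rotating a single function, such that $\zeta_e=1$ where $|y\cdot e+5d/2|\le d/4$ and $|P_ey|\le3d/2$. For $\rho\ge1$, let
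\[
\mathscr B_\rho=\{\psi\in C_c^2(\Ball_\rho):\psi\ge0,\ \|\psi\|_{C^2}\le1\}.
\]
The beam with direction $e$, speed $R$, and profile $\psi\in\mathscr B_\rho$ is
\begin{equation}\label{eq:beam}
F_0(x,v)=\zeta(x)\psi(v-Re),\qquad G(t,x,v)=\zeta(x-tv)\psi(v-Re).
\end{equation}
We take $\zeta=\zeta_e$ unless stated otherwise. The experiment lasts for the time $\tau_R=5d/R$. We denote by
\[
\A_{\m,R}(e,\psi)\subset L^1\big((0,\tau_R)\times\Gamma_+;dt\,dS_x\,dv\big)
\]
the set of fluxes of all admissible solutions with these data. It is not assumed to be a single point.

A detector is a function $\phi(t,x,v)=\eta(x-tv)\varphi(v-Re)$ with $\eta\in C_c^2(Z_e)$ and $\varphi\in C_c^2(\Ball_{3\rho})$. Its normalized reading is the outgoing count minus the known incoming count,
\begin{equation}\label{eq:reading}
\mathscr M_R(\psi;\eta,\varphi)=R\int_0^{\tau_R}\bigg[\int_{\Gamma_+}J\phi\,dS_x\,dv-\int_{\Gamma_-}|\nn\cdot v|\,G\phi\,dS_x\,dv\bigg]dt.
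\end{equation}

\begin{question}[Recovery without angular cutoff]\label{q:main}
Do the boundary fluxes determine the Boltzmann kernel and the Landau coefficient in \eqref{eq:model}?
\end{question}

\para{Main result} For $j\ge0$, define the transport coefficients
\begin{equation}\label{eq:Sigma}
\Sigma_j(x,r)=\int_I\frac{1-\cos^{2j}\theta}{\sin^2(\theta/2)}\,\m(0,x,r;d\theta),
\end{equation}
where the integrand equals $4j$ at $\theta=0$. We write $\widehat f(\xi)=\int e^{-\mathsf ix\cdot\xi}f(x)\,dx$.

\begin{theorem}[Global recovery and reconstruction]\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded convex $C^1$ domain.
\begin{enumerate}[(i)]
\item For $\m\in\K$ and $\rho\ge1$, there is $R_0$ such that $\A_{\m,R}(e,\psi)$ is nonempty for all $R\ge R_0$, $e\in\Sph$, and $\psi\in\mathscr B_\rho$. It contains the flux of a bounded distributional solution of \eqref{eq:model}.
\item Let $\m_1,\m_2\in\K$. Suppose that, for all $e\in\Sph$, $\rho\ge1$, and $\psi\in\mathscr B_\rho$,
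\begin{equation}\label{eq:hyp}
\liminf_{R\to\infty}R\,\dist_{L^1}\big(\A_{\m_1,R}(e,\psi),\A_{\m_2,R}(e,\psi)\big)=0.
\end{equation}
Then $\m_1(0,x,r;\cdot)=\m_2(0,x,r;\cdot)$ for almost every $x\in\Omega$ and every $r>0$.
\item Let $\m\in\K$, $j\ge1$, $r>0$, and $\xi\in\R^3$. Choose $e\perp\xi$, the detector $\eta_\xi$ in \eqref{eq:eta-xi}, and the combination $\mathscr P_R^\delta$ of three readings in \eqref{eq:polarized}. For any choice of admissible solutions,
\begin{equation}\label{eq:reconstruction}
\widehat\Sigma_j(\xi,r)=\lim_{\delta\to0}\lim_{R\to\infty}\mathscr P_R^\delta(\eta_\xi).
\end{equation}
The law $\m(0,x,r;\cdot)$ is recovered from the numbers $\Sigma_j(x,r)$ by \eqref{eq:moments}. In particular, for a law of the form \eqref{eq:law}, one has $\Lambda(0,x,r)=\lim_{j\to\infty}\Sigma_j(x,r)/(16j)$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:hyp} holds as soon as the two equations have one outgoing flux in common for each sufficiently fast beam. Starting the experiment at a time $t_0$ gives $\m(t_0,\cdot)$ in the same way. The theorem needs no monotonicity, no lower bound on the law, and no prior knowledge of whether the gas is of Boltzmann or of Landau type. Corollary~\ref{cor:stability} gives a H\"older estimate for $\Sigma_j$ in terms of the error in the flux. Corollary~\ref{cor:local} treats sources and detectors on part of the boundary.

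\para{Outline of the proof} Let $U$ be the freely transported beam. The main estimate is Theorem~\ref{thm:expansion}. For every admissible solution and every test function with $\Y\phi=0$, it states that
\begin{equation}\label{eq:intro-expansion}
\iint (F-U)(\tau)\phi(\tau)\,dx\,dv=\int_0^\tau\!\!\int\br{Q(U,U),\phi}\,dx\,dt+O(\tau^{5/4}),
\end{equation}
uniformly in the beam velocity. The renormalized inequality first gives a lower bound $-C\tau$ for the left-hand side when $\phi\ge0$. We apply this bound to the logarithm of the beam profile and use the entropy inequality. This shows that $F(t)-U(t)=O(t^{1/4})$ in $L^1$. Returning to the renormalized inequality, we obtain \eqref{eq:intro-expansion} as a lower bound. Conservation of mass then supplies the upper bound.

With $\tau=\tau_R$, formula \eqref{eq:intro-expansion} shows that the readings \eqref{eq:reading} converge to tests of the X-ray transform of $x\mapsto\br{Q_{0,x}(\psi,\psi),\varphi}$. The scattered particles cannot be separated from the unscattered ones in velocity, because a Landau collision is local. We therefore use two narrow packets, polynomial velocity filters, and polarization. This gives the coefficients $\Sigma_j$, and a moment problem gives $\m$.

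\para{Earlier literature} For linear transport, the scattering kernel is read from the singularities of the albedo operator \cite{CS}; see \cite{CLW} for the Fokker--Planck limit of that problem. For the nonlinear Boltzmann equation, Lai, Uhlmann, and Yang \cite{LUY} use second order linearization in a stationary setting. Their kernel is integrable and independent of position. They prove uniqueness under a monotonicity condition, and for symmetric kernels independent of the angle. Li and Ouyang \cite{LO} linearize near a Maxwellian, assuming Grad's cutoff and a symmetry condition. Lai and Yan \cite{LY} prove logarithmic stability for a time-dependent cutoff kernel of special structure. The relativistic equation is used in \cite{BKLL} to recover a Lorentzian metric, and the collision frequency of the BGK model is recovered in \cite{LZ}. To our knowledge, Question~\ref{q:main} has not been answered before for either the non-cutoff Boltzmann equation or the Landau equation.

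The closest work is \cite{LL}. The common velocity translation, the use of the transit time as the small parameter, and the resulting X-ray transform are taken from there. Fast beams also appear in \cite{LLS} for the Vlasov--Poisson system and in \cite{EW} for quantum scattering.

Renormalized solutions are due to DiPerna and Lions \cite{DL}. Solutions with defect measure were constructed in \cite{Vil} for the Landau equation, in \cite{AV} without cutoff, and in \cite{JZ} with inflow data. Nonuniqueness of renormalized solutions for periodic hard spheres is reported in \cite{OA}, which is one reason to allow a set of fluxes. Inflow problems near a Maxwellian are solved in \cite{Deng,OW}. These works treat laws independent of position, so we include an existence proof. It combines the comparison with Maxwellians from \cite{GPV}, a Gaussian weight that weakens with time as in \cite{Ukai}, and compactness. Barriers are used to construct bounded solutions without cutoff in the whole space in \cite{HST}. We also use the cancellation lemma of \cite{ADVW,AV} and relative entropy in the manner of \cite{BGL}. The idea of pairing a renormalized inequality with conservation of mass is already present in the definition of \cite{AV}.

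\para{Organization of the paper} Section~\ref{sec:model} contains the estimates for the collision operator. In Section~\ref{sec:forward} we construct solutions and prove \eqref{eq:intro-expansion}. Section~\ref{sec:xray} passes from the readings to X-ray transforms. Section~\ref{sec:recovery} proves Theorem~\ref{thm:main} and its corollaries and describes the limits of the result.

\section{Long-range collision model and estimates}\label{sec:model}

\subsection{Collision kinematics and admissible laws}

Write $\br v=(1+|v|^2)^{1/2}$, $\phi^\sharp=|\phi|+|\nabla\phi|+|D^2\phi|$, and
\[
\|\phi\|_{C^2}=\sup\phi^\sharp,\qquad \|\phi\|_u=\sup_v\br{v-u}^6\phi^\sharp(v)\quad(u\in\R^3).
\]
Set $\kappa=\cos(\theta/2)$ and $\vs=\sin(\theta/2)$. Let $\Av$ denote the mean over the unit vectors $\omega\perp z$. If $\sigma=\cos\theta\,z/r+\sin\theta\,\omega$, then
\begin{equation}\label{eq:kinematics}
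v'=v_*+\kappa^2z+\kappa\vs r\omega=v+\vs p,\qquad p=\kappa r\omega-\vs z,\qquad |p|=r.
\end{equation}
Since $\Av p=-\vs z$, Taylor's formula gives, for $\theta>0$,
\begin{equation}\label{eq:Ltheta}
\begin{aligned}
\Lc_\theta\phi(v,v_*)&:=\vs^{-2}\Av\big[\phi(v')-\phi(v)\big]\\
&\phantom{:}=-z\cdot\nabla\phi(v)+\Av\int_0^1(1-\lambda)D^2\phi(v+\lambda\vs p)[p,p]\,d\lambda.
\end{aligned}
\end{equation}
The second line is continuous in $\theta\in I$ and defines
\[
\Lc_0\phi=-z\cdot\nabla\phi+\tfrac14(r^2\mathrm{Id}-z\otimes z):D^2\phi.
\]
We define the collision operator in weak form by
\begin{equation}\label{eq:weak}
\begin{aligned}
\br{Q(f,h),\phi}&=\iint f(v_*)h(v)\,\T\phi(v,v_*)\,dv\,dv_*,\\
\T\phi(v,v_*)&=\int_I\Lc_\theta\phi(v,v_*)\,\m(t,x,r;d\theta).
\end{aligned}
\end{equation}
For the law \eqref{eq:law}, this is the weak form of $Q_B+Q_L$. For $Q_B$ one exchanges the velocities before and after collision. For $Q_L$ one integrates by parts and uses $\dv[\Lambda(r^2\mathrm{Id}-z\otimes z)]=-2\Lambda z$. The operator commutes with translations in velocity. We write $Q_{t,x}$ and $\T_{t,x}$ when the point matters.

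\begin{definition}[Admissible laws]\label{def:class}
Let $M\ge1$. A law belongs to $\K(M)$ if
\[
\m(t,x,r;d\theta)=r^{-3}c(t,x,r,\theta)\,\nu(d\theta)\qquad(t\ge0,\ x\in\R^3,\ r>0),
\]
where $\nu$ is a positive measure on $I$, and $c\ge0$ is a Borel function that vanishes for $x\notin\Omega$, is $C^1$ in $r$, and is Lipschitz in $t$. We require, for some Borel function $\gamma:I\to[-3,2]$,
\begin{gather}
c+r|\p_rc|+|\p_tc|\le M\max\{1,r\}^{\gamma(\theta)+3},\qquad \int_0^1|\p_rc|\,dr\le M,\label{eq:K1}\\
\nu(I)\le M,\qquad \int_Ir^{\gamma(\theta)}\min\{r^2,\theta^{-2}\}\,\nu(d\theta)\le Mr^2\quad\text{for }r\ge1.\label{eq:K2}
\end{gather}
We set $\K=\bigcup_M\K(M)$. The measure $\nu$ and the function $\gamma$ may depend on the law.
\end{definition}

For \eqref{eq:examples}, take $\nu=\theta^{1-2s}d\theta+\delta_0$, with exponent $\gamma'$ at $\theta=0$ and $\gamma$ elsewhere. The integral in \eqref{eq:K2} is then at most $C(r^{\gamma+2s}+r^{\gamma'+2})$. In the rest of this section $\m\in\K(M)$, the point $(t,x)$ is fixed, and $C$ depends only on $M$.

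\subsection{Estimates for test functions}

\begin{lemma}[Averages over circles]\label{lem:circles}
Let $\alpha,\beta\in\R$ and $\ell=(\alpha^2+\beta^2)^{1/2}>0$. For nonnegative Borel functions $a,f,g$, with $r=|z|$,
\[
\int a(r)f(z)\Av g(\alpha z+\beta r\omega)\,dz=\ell^{-3}\int a(r/\ell)\,g(z)\Av f\big(\ell^{-2}(\alpha z+\beta r\omega)\big)\,dz.
\]
\end{lemma}

\begin{proof}
The vector $\alpha z+\beta r\omega$ has length $\ell r$ and makes the angle $\arccos(\alpha/\ell)$ with $z$. The uniform measure on pairs of unit vectors making a given angle is symmetric. Use polar coordinates, exchange the two directions, and replace $r$ by $r/\ell$.
\end{proof}

Set $W(r)=r^{-2}+r^2$ and
\[
E_\theta(r)=r^{-3}\max\{1,r\}^{\gamma(\theta)+3}\min\{r+r^2,\theta^{-2}\}.
\]
By \eqref{eq:K2} and the range of $\gamma$,
\begin{equation}\label{eq:E}
\int_IE_\theta(r)\,\nu(d\theta)\le CW(r),\qquad E_\theta(r/\ell)\le CE_\theta(r)\quad\text{for }\tfrac12\le\ell\le2.
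\end{equation}
We also have
\begin{equation}\label{eq:W}
\int W(|v-v_*|)\br{v-u}^{-6}\,dv\le C\br{v_*-u}^2.
\end{equation}

\begin{lemma}[Bounds for the weak form]\label{lem:T}
For every $u\in\R^3$,
\begin{align}
|\T\phi(v,v_*)|&\le C\|\phi\|_{C^2}W(r),\label{eq:T1}\\
\int|\T\phi(v,v_*)|\,dv&\le C\|\phi\|_u\br{v_*-u}^2.\label{eq:T2}
\end{align}
Moreover, $|(\T_{t,x}-\T_{0,x})\phi|\le Ct\|\phi\|_{C^2}W(r)$.
\end{lemma}

\begin{proof}
The first line of \eqref{eq:Ltheta} gives a bound with the factor $\theta^{-2}$, and the second gives one with the factor $r+r^2$. Together they yield
\[
r^{-3}c\,|\Lc_\theta\phi|\le CE_\theta(r)\Big[\phi^\sharp(v)+\Av\phi^\sharp(v')+\int_0^1\Av\phi^\sharp(v+\lambda\vs p)\,d\lambda\Big].
\]
Now \eqref{eq:T1} follows from \eqref{eq:E}. The last assertion follows in the same way from the bound on $\p_tc$.

For $0\le\lambda\le1$, we have $v+\lambda\vs p=v_*+(1-\lambda\vs^2)z+\lambda\vs\kappa r\omega$. This is the situation of Lemma~\ref{lem:circles}, with $\ell^2=1-\lambda(2-\lambda)\vs^2\in[\frac12,1]$. That lemma with $f=1$, followed by \eqref{eq:E}, gives
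\[
\int|\T\phi(v,v_*)|\,dv\le C\int W(|v-v_*|)\phi^\sharp(v)\,dv.
\]
Estimate \eqref{eq:T2} follows from \eqref{eq:W}.
\end{proof}

We next introduce the measure $S$ of the cancellation lemma \cite{ADVW,AV}, for which $Q(f,1)=S*f$. By \eqref{eq:K1}, the limit $c(0+)$ of $c$ as $r\to0$ exists, and
\[
\mathsf D_\theta:=\dv_z(r^{-3}c\,z)=r^{-2}\p_rc\,dz+4\pi c(0+)\delta_0
\]
is a locally finite measure. Define $S_0=\frac12\mathsf D_0$,
\[
\int\phi\,dS_\theta=\vs^{-2}\int_\kappa^1\int\phi(\lambda z)\,\mathsf D_\theta(dz)\,\frac{d\lambda}\lambda\quad(\theta>0),\qquad S=\int_IS_\theta\,\nu(d\theta).
\]
For $\Lambda=r^{-3}$ and $B=0$, this gives $S=8\pi\delta_0$. If $\theta>0$ and $c$ vanishes for small $r$, integration in $\lambda$ shows that $S_\theta$ has the density
\begin{equation}\label{eq:S-density}
S_\theta(z)=\vs^{-2}r^{-3}\big[c(r/\kappa)-c(r)\big].
\end{equation}

\begin{lemma}[Bounds for the cancellation measure]\label{lem:S}
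For $f\ge0$ and $u\in\R^3$,
\begin{align}
\int|\phi|\,(|S|*f)\,dv&\le C\|\phi\|_u\int\br{v-u}^2f\,dv,\label{eq:S1}\\
(|S|*f)(v)&\le C\br{v-u}^2\sup_w\br{w-u}^6f(w).\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
On $I$ we have $\kappa\ge2^{-1/2}$ and $\vs^{-2}\log(1/\kappa)\le1$. By \eqref{eq:K1}, the measure $|S_\theta|$ therefore has mass at most $C$ on $\{|z|\le1\}$, and it has a density bounded by $C|z|^2$ elsewhere. Hence
\begin{equation}\label{eq:S3}
\int\br{w+z-u}^{-6}|S_\theta|(dz)\le C\br{w-u}^2\qquad(w\in\R^3).
\end{equation}
Integrate in $\theta$ and use that $|S|$ is even.
\end{proof}

\subsection{Truncated operators and a Maxwellian barrier}

Choose $\chi\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define $Q_n$ and $\T_n$ by replacing $c$ with $c_n=c\,\chi(nr)(1-\chi(r/n))$ and the collision angle $\theta$ with $\theta_n=\max\{\theta,1/n\}$. Then
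\begin{equation}\label{eq:Qn}
Q_n(f,h)(v)=\int_I\int_{\R^3}\frac{c_n(r,\theta)}{r^3\sin^2(\theta_n/2)}\Av\big[f(v_*')h(v')-f(v_*)h(v)\big]\,dv_*\,\nu(d\theta).
\end{equation}
This is a cutoff Boltzmann operator, and it is a bounded bilinear map on bounded Borel functions. The function $c_n$ satisfies \eqref{eq:K1} with $CM$ in place of $M$, and $\theta_n^{-2}\le\theta^{-2}$. The proofs of Lemmas~\ref{lem:T} and \ref{lem:S} thus apply to $Q_n$, with constants independent of $n$.

\begin{lemma}[Maxwellian barrier]\label{lem:barrier}
Let $\mu(v)=Ae^{-a\br{v-u}^2}$ with $A,a>0$. If $0\le f\le\mu$, then
\[
|Q_n(f,\mu)(v)|\le C\|\mu\|_u\br{v-u}^2\mu(v),
\]
with $C$ independent of $n$ and $u$.
\end{lemma}

\begin{proof}
Fix $v$, and put $h(z)=\mu(v+z)$ and $g(z)=(f/\mu)(v+z)\in[0,1]$, where now $z=v_*-v$. We have $\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$. By \eqref{eq:kinematics} with the two particles exchanged, the contribution of one value of $\theta$ to $Q_n(f,\mu)(v)/\mu(v)$ is
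\[
\vs^{-2}\int r^{-3}c_n(r)h(z)\Av\big[g(\kappa^2z+\kappa\vs r\omega)-g(z)\big]\,dz.
\]
Here $\kappa$ and $\vs$ are evaluated at $\theta_n$. By Lemma~\ref{lem:circles} with $\ell=\kappa$ and by \eqref{eq:S-density}, this equals
\[
\int g(z)\Big\{h(z)S_\theta(z)+\vs^{-2}r^{-3}c_n(r/\kappa)\Av\Big[h\Big(z+\frac\vs\kappa r\omega\Big)-h(z)\Big]\Big\}\,dz,
\]
where $S_\theta$ is formed with $c_n$ and $\theta_n$. By \eqref{eq:S3}, the first term contributes at most $C\|\mu\|_u\br{v-u}^2$.

Since $\Av\omega=0$, we may bound the second term in braces either directly or by Taylor's formula at second order. Its absolute value is at most
\[
CE_\theta(r)\Big[h^\sharp(z)+\Av h^\sharp\Big(z+\frac\vs\kappa r\omega\Big)+\int_0^1\Av h^\sharp\Big(z+\lambda\frac\vs\kappa r\omega\Big)\,d\lambda\Big].
\]
Apply Lemma~\ref{lem:circles} with $\ell^2=1+\lambda^2\vs^2/\kappa^2\in[1,2]$, and integrate in $\theta$. By \eqref{eq:E} and \eqref{eq:W}, the result is at most $C\int W(r)h^\sharp(z)\,dz\le C\|\mu\|_u\br{v-u}^2$.
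\end{proof}

\section{The forward problem for fast beams and the boundary flux}\label{sec:forward}

\subsection{Admissible solutions and their existence}

In this section, $\iint$ without a differential denotes integration over $(x,v)\in\R^3\times\R^3$. We write $F\wedge k=\min\{F,k\}$.

\begin{definition}[Admissible solutions]\label{def:solution}
Let $F_0\ge0$ be bounded and compactly supported, and let $0<\tau\le1$. An admissible solution on $[0,\tau]$ is a weakly continuous map $F:[0,\tau]\to L^1(\R^6)$ with $F\ge0$ and $F(0)=F_0$, which solves $\Y F=0$ in distributions for $x\notin\ol\Omega$, and which has the following properties for every $t\in[0,\tau]$.
\begin{enumerate}[(a)]
\item Mass and momentum are conserved, and
\begin{gather*}
\iint|v|^2F(t)\le\iint|v|^2F_0,\qquad \iint|x-tv|^2F(t)\le\iint|x|^2F_0,\\
\iint F(t)\log F(t)\le\iint F_0\log F_0.
\end{gather*}
\item For every $k>0$ with $k\ge2\|F_0\|_\infty$ and every $0\le\phi\in C_c^2([0,\tau]\times\R^6)$,
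\begin{equation}\label{eq:renorm}
\begin{split}
\iint F(t)\phi(t)&-\iint F_0\phi(0)\ge\int_0^t\!\!\iint(F\wedge k)\Y\phi\,dt'\\
&+\int_0^t\!\!\int\Big[\br{Q(F,F\wedge k),\phi}-k\int\phi\,\one_{\{F\ge k\}}(|S|*F)\,dv\Big]dx\,dt'.
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

Every term in \eqref{eq:renorm} is finite by (a), \eqref{eq:T2}, and \eqref{eq:S1}.

\begin{remark}[Relation to renormalized solutions]\label{rem:renorm}
For a smooth solution and a concave function $\beta$ with $\beta(0)=0$,
\[
\Y\beta(F)=Q(F,\beta(F))-\big[\beta(F)-F\beta'(F)\big]S*F+\mathcal R,\qquad \mathcal R\ge0.
\]
The formulation with defect measure in \cite{AV} requires this relation with $\ge$ in place of equality. Discarding $\mathcal R$, letting $\beta(y)$ tend to $y\wedge k$, and using $F\wedge k\le F$ leads to \eqref{eq:renorm}. The bounds in (a) are the usual ones of \cite{DL}. Definition~\ref{def:solution} thus keeps only part of the information in that formulation. This remark is not used in the proofs.
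\end{remark}

We use the following averaging lemma of DiPerna and Lions \cite{DLVM}. If $h_n$ is bounded in $L^2(\R_t\times\R^3_x\times\R^3_v)$ and $\Y h_n$ is bounded in $L^2(\R_t\times\R^3_x;H^{-m}(\R^3_v))$ for some $m\ge0$, then $\int h_n\psi\,dv$ is relatively compact in $L^2_{\rm loc}(\R\times\R^3)$ for every $\psi\in C_c^\infty(\R^3)$.

\begin{theorem}[Existence uniformly in the beam velocity]\label{thm:existence}
Let $\m\in\K(M)$ and $L\ge1$. There is $t_*=t_*(M,L)\in(0,1]$ with the following property. Let $u\in\R^3$, and let $F_0$ be a compactly supported Borel function with $0\le F_0\le\one_{\{|v-u|\le L\}}$. Then there is an admissible solution on $[0,t_*]$ that satisfies $F\le\frac32\|F_0\|_\infty$ and solves \eqref{eq:model} in distributions.
\end{theorem}

\begin{proof}
Assume $F_0\ne0$. Define $A=\frac32\sup F_0$ and $a_0(1+L^2)=\log\frac32$, and choose the representative of $F_0$ so that $\sup F_0=\|F_0\|_\infty$. Set
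\[
\mu(t,v)=A\exp\big[-(a_0-Kt)\br{v-u}^2\big],\qquad 0\le t\le t_*:=\min\{1,a_0/(2K)\}.
\]
Then $F_0\le\mu(0)$, and $\|\mu(t)\|_u$ is bounded by a constant depending only on $L$. By Lemma~\ref{lem:barrier}, we can choose $K=K(M,L)$ so that
\begin{equation}\label{eq:super}
\Y\mu=K\br{v-u}^2\mu\ge Q_n(f,\mu)\qquad\text{whenever }0\le f\le\mu.
\end{equation}

We first solve the truncated problem. For $0\le f\le\mu$, the map $h\mapsto Q_n(f,h)$ is a bounded positive operator minus multiplication by a bounded function. The problem $\Y h=Q_n(f,h)+g$ is solved along characteristics by a convergent Duhamel series, and $h\ge0$ if $g\ge0$ and $h(0)\ge0$. Let $h$ be the solution with $g=0$ and $h(0)=F_0$. Applying the sign property to $h$ and, by \eqref{eq:super}, to $\mu-h$ gives $0\le h\le\mu$. Iterate the map $f\mapsto h$, starting from $f=0$. The suprema $d_j(t)$ of the successive differences satisfy $d_j(t)\le C_n\int_0^t(d_j+d_{j-1})\,dt'$. The iterates therefore converge uniformly to a solution of
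\[
\Y F_n=Q_n(F_n,F_n),\qquad F_n(0)=F_0,\qquad 0\le F_n\le\mu.
\]
Let $\Ball_{d_0}$ contain $\Omega$ and the spatial support of $F_0$. If $|x|>d_0+|v|$, the backward characteristic misses this ball. Hence
\begin{equation}\label{eq:domination}
0\le F_n\le Ae^{-a_0\br{v-u}^2/2}\,\one_{\{|x|\le d_0+|v|\}}.
\end{equation}

The functions $1$, $v$, $|v|^2$, and $|x-tv|^2$ are collision invariants annihilated by $\Y$, so their integrals against $F_n$ are conserved. For the entropy, let $N=e^{-|x-tv|^2-|v|^2}$ and $V=F_n+\eps N$. Since $\Y N=Q_n(N,N)=0$,
\[
\Y V=Q_n(V,V)-\eps Q_n(F_n,N)-\eps Q_n(N,F_n).
\]
Multiply by $1+\log V$ and integrate. The first term is nonpositive by Boltzmann's inequality. The others are $O(\eps|\log\eps|)$ for fixed $n$, because they vanish for $x\notin\Omega$ and have Gaussian decay in $v$. Letting $\eps\to0$ gives the entropy inequality for $F_n$.

We now let $n\to\infty$. By \eqref{eq:T1} and \eqref{eq:domination},
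\[
|\br{Q_n(F_n,F_n),\phi}|\le C\|\phi\|_{C^2}\le C\|\phi\|_{H^4}
\]
uniformly in $n,t,x$. Thus $t\mapsto\iint F_n(t)\phi$ is Lipschitz uniformly in $n$ for each $\phi\in C_c^2(\R^6)$. Along a subsequence, $F_n(t)\rightharpoonup F(t)$ in $L^1$ for every $t$, and $F$ is weakly continuous. Property (a) passes to the limit by \eqref{eq:domination} and convexity of the entropy.

The averaging lemma, applied to $F_n$ times cutoff functions, shows that $\int F_n\psi\,dv\to\int F\psi\,dv$ in $L^2_{\rm loc}$ for $\psi\in C_c^\infty(\R^3)$. Testing with tensor products gives
\[
F_n(t,x,v)F_n(t,x,v_*)\rightharpoonup F(t,x,v)F(t,x,v_*)\qquad\text{weakly-$*$ in }L^\infty.
\]
For $\phi\in C_c^2$, continuity of $\Lc_\theta\phi$ in $\theta$ gives $\T_n\phi\to\T\phi$ at every point with $v\ne v_*$. These functions are bounded by $CW(r)\one_\Omega(x)$, which is integrable against the product of the Gaussians in \eqref{eq:domination}. We can therefore pass to the limit in the weak form and obtain
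\[
\iint F(t)\phi(t)-\iint F_0\phi(0)=\int_0^t\!\!\iint F\,\Y\phi\,dt'+\int_0^t\!\!\int\br{Q(F,F),\phi}\,dx\,dt'.
\]
Since $F\le A<k$ for every level $k$ allowed in (b), this is \eqref{eq:renorm} with equality. It also gives $\Y F=0$ for $x\notin\ol\Omega$.
\end{proof}

\subsection{The leading collision term}

The next theorem applies to all admissible solutions, whether or not they are bounded.

\begin{theorem}[Short-time expansion]\label{thm:expansion}
Let $\m\in\K(M)$, $L\ge1$, and $u\in\R^3$. Let $f_0,\phi_0\in C_c^2(\Ball_L\times\Ball_L)$ with $0\le f_0\le1$, and set
\[
U(t,x,v)=f_0(x-tv,v-u),\qquad \phi(t,x,v)=\phi_0(x-tv,v-u).
\]
Every admissible solution on $[0,\tau]$ with $F_0=U(0)$ satisfies
\begin{equation}\label{eq:strong}
\iint\br{v-u}^2|F(t)-U(t)|\le Ct^{1/4}\qquad(0\le t\le\tau)
\end{equation}
and
\begin{equation}\label{eq:expansion}
\bigg|\iint F(\tau)\phi(\tau)-\iint F_0\phi(0)-\int_0^\tau\!\!\int\br{Q(U,U),\phi}\,dx\,dt\bigg|\le C\tau^{5/4}\|\phi_0\|_{C^2}.
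\end{equation}
The constant depends only on $M$, $L$, and an upper bound for $\|f_0\|_{C^2}$. In particular, it is independent of $u$ and of the solution.
\end{theorem}

\begin{proof}
We use \eqref{eq:renorm} with $k=2$. In the proof, $\phi_0$ may be supported in $\Ball_{5L}\times\Ball_{5L}$. Then $\Y\phi=0$, $\iint F_0\phi(0)=\iint U(t)\phi(t)$, and $\|\phi(t,x,\cdot)\|_u\le C\|\phi_0\|_{C^2}$ for $t\le1$. Property (a) gives
\begin{equation}\label{eq:comoving}
\iint(F-U)(t)=0,\quad \iint|v-u|^2(F-U)(t)\le0,\quad \iint|x-tv|^2(F-U)(t)\le0.
\end{equation}
In particular, $\iint\br{v-u}^2F(t)\le C$. By \eqref{eq:T2} and \eqref{eq:S1}, the right-hand side of \eqref{eq:renorm} is at least $-Ct\|\phi_0\|_{C^2}$. Hence
\begin{equation}\label{eq:rough}
\iint(U-F)(t)\phi(t)\le Ct\|\phi_0\|_{C^2}\qquad\text{if }\phi_0\ge0.
\end{equation}

We first prove \eqref{eq:strong}. Fix $t\in(0,\tau]$ and $0<\eps\le1$, and define
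\[
N=e^{-|x-tv|^2-|v-u|^2},\qquad V=U+\eps N,\qquad \Theta=\log\Big(1+\frac U{\eps N}\Big).
\]
Then $\Theta=\Theta_0(x-tv,v-u)$, where $\Theta_0=\log(1+h/\eps)$ and $h(y,w)=f_0(y,w)e^{|y|^2+|w|^2}$. The function $h$ is nonnegative, compactly supported, and bounded in $C^2$ by $C$. Nonnegativity and Taylor's formula give $|\nabla h|^2\le2\|D^2h\|_\infty h$. It follows that
\[
|D^2\Theta_0|\le\frac{|D^2h|}\eps+\frac{|\nabla h|^2}{(\eps+h)^2}\le\frac C\eps,
\]
and hence $\|\Theta_0\|_{C^2}\le C/\eps$. Consider the relative entropy at time $t$,
\[
\mathcal H=\iint\Big(F\log\frac FV-F+V\Big).
\]
The entropy inequality gives $\iint F\log F\le\iint U\log U\le\iint U\log V$. Since $F$ and $U$ have the same mass and $\iint N=\pi^3$,
\[
\mathcal H\le\iint(U-F)\log V+\pi^3\eps.
\]
Now $\log V=\log\eps-|x-tv|^2-|v-u|^2+\Theta$. By \eqref{eq:comoving}, the first three terms make a nonpositive contribution. The last one is estimated by \eqref{eq:rough}, since $\Theta_0\ge0$. Thus $\mathcal H\le C(t/\eps+\eps)$, and we choose $\eps=t^{1/2}$.

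The inequality $(\sqrt a-\sqrt b)^2\le a\log(a/b)-a+b$ and the Cauchy--Schwarz inequality give
\[
\|F-V\|_{L^1}^2\le2(\|F\|_{L^1}+\|V\|_{L^1})\mathcal H\le Ct^{1/2}.
\]
Therefore $\|F(t)-U(t)\|_{L^1}\le Ct^{1/4}$. To insert the weight, write $|F-U|=(F-U)+2(U-F)_+$. The weighted integral of $F-U$ is nonpositive by \eqref{eq:comoving}, and $(U-F)_+$ is supported in $|v-u|\le L$. This proves \eqref{eq:strong}.

Let $\mathcal E(\phi)$ denote the expression inside the absolute value in \eqref{eq:expansion}. It is linear in $\phi$. We next bound it from below when $\phi_0\ge0$. For fixed $(t,x)$, put $\Delta=\int\br{v-u}^2|F-U|\,dv$ and write
\[
Q(F,F\wedge2)-Q(U,U)=Q(F-U,F\wedge2)+Q(U,F\wedge2-U).
\]
By \eqref{eq:T2} and $F\wedge2\le2$,
\[
|\br{Q(F-U,F\wedge2),\phi}|\le C\|\phi_0\|_{C^2}\Delta.
\]
We have $|F\wedge2-U|\le|F-U|$ and $U\le\one_{\{|v-u|\le L\}}$. So \eqref{eq:T1} and \eqref{eq:W} give
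\[
|\br{Q(U,F\wedge2-U),\phi}|\le C\|\phi_0\|_{C^2}\Delta.
\]
Finally, $\one_{\{F\ge2\}}\le\min\{1,|F-U|\}$ because $U\le1$. By Lemma~\ref{lem:S},
\[
\int\phi\,\one_{\{F\ge2\}}(|S|*F)\,dv\le\int\phi\,|F-U|\,(|S|*U)\,dv+\int\phi\,(|S|*|F-U|)\,dv\le C\|\phi_0\|_{C^2}\Delta.
\]
Insert these three bounds in \eqref{eq:renorm}, and integrate $\Delta$ using \eqref{eq:strong}. We obtain
\begin{equation}\label{eq:lower}
\mathcal E(\phi)\ge-C\tau^{5/4}\|\phi_0\|_{C^2}\qquad\text{if }\phi_0\ge0.
\end{equation}

It remains to remove the sign condition and to reverse the inequality. Choose $\Phi_0\in C_c^\infty(\Ball_{5L}\times\Ball_{5L};[0,1])$ equal to one on $\Ball_{4L}\times\Ball_{2L}$, and let $\Phi=\Phi_0(x-tv,v-u)$. If $U(t,x,\cdot)\ne0$, then $|x-tu|<2L$, so $\Phi(t,x,v)=1$ for $|v-u|<2L$. If $|v-u|<L$ and $|v_*-u|<L$, conservation of energy gives $|v'-u|<2L$. Consequently $\br{Q(U,U),\Phi}=0$. By conservation of mass,
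\[
\mathcal E(\Phi)=\iint F(\tau)\Phi(\tau)-\iint F_0\le0.
\]
Let $\phi_0$ be real and supported in $\Ball_L\times\Ball_L$, and set $b=\|\phi_0\|_\infty$. Both functions $b\Phi_0\pm\phi_0$ are nonnegative. By \eqref{eq:lower},
\[
\pm\mathcal E(\phi)\ge\mathcal E(b\Phi\pm\phi)\ge-C\tau^{5/4}\|\phi_0\|_{C^2}.
\]
This proves \eqref{eq:expansion}. Complex test functions are treated by linearity.
\end{proof}

\subsection{The outgoing flux}

If $(x,v)\in\Gamma_+$, the half-line $\{x+sv:s>0\}$ does not meet $\ol\Omega$. An admissible solution is constant along almost every characteristic segment outside $\ol\Omega$. Its outgoing trace on $(0,\tau)\times\Gamma_+$ is therefore
\begin{equation}\label{eq:trace}
\gamma_+F(t,x,v)=F(\tau,x+(\tau-t)v,v).
\end{equation}
For fixed $v$, the map $(t,x)\mapsto x+(\tau-t)v$ is injective and has Jacobian $\nn(x)\cdot v$. Hence \eqref{eq:trace} is defined almost everywhere, and $J\in L^1$. In the same way, the incoming trace is $F_0(x-tv,v)$, which is the function $G$ in \eqref{eq:beam}.

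\begin{lemma}[Interior form of the reading]\label{lem:reading}
Let $\zeta\in C_c^2(Z_e;[0,1])$, $\psi\in\mathscr B_\rho$, and $R\ge\max\{30\rho,5d\}$. For every admissible solution with data \eqref{eq:beam} and every detector $\phi$,
\[
\mathscr M_R(\psi;\eta,\varphi)=R\bigg[\iint F(\tau_R)\phi(\tau_R)-\iint F_0\phi(0)\bigg].
\]
\end{lemma}

\begin{proof}
Parametrize the characteristics in the support of $\phi$ by their initial points $(y,v)$, where $y\in Z_e$ and $|v-Re|<3\rho$. The coordinate $x\cdot e$ increases along them. It is less than $-2d$ at time $0$ and greater than $3d/2$ at time $\tau_R$. So each such line that meets $\Omega$ enters and leaves it during $(0,\tau_R)$.

If the line misses $\ol\Omega$, then $F(\tau_R,y+\tau_Rv,v)=F_0(y,v)$ almost everywhere, and the two contributions cancel. Tangent lines form a null set. On the remaining lines, use the exit time and point as variables in the first integral, and the entry time and point in the second. The Jacobians are $|\nn\cdot v|$, and $\phi$ is constant on each line. This gives \eqref{eq:reading}.
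\end{proof}

\section{Beam measurements and the X-ray transform}\label{sec:xray}

\subsection{The tomographic limit}

For a velocity profile $\psi$ and a filter $\varphi$, set
\[
q[\psi](x)=\br{Q_{0,x}(\psi,\psi),\varphi},\qquad Xq(y,e)=\int_\R q(y+se)\,ds.
\]
By \eqref{eq:T1}, the function $q[\psi]$ is bounded, and it vanishes outside $\Omega$. Let $R_0=\max\{30\rho,5d/t_*(M,\rho)\}$. Theorem~\ref{thm:existence} with $u=Re$ gives an admissible solution on $[0,\tau_R]$ for every beam with $\psi\in\mathscr B_\rho$ and $R\ge R_0$.

\begin{theorem}[Tomographic limit of the readings]\label{thm:xray}
Let $\m\in\K(M)$, $\zeta\in C_c^2(Z_e;[0,1])$, $\psi\in\mathscr B_\rho$, and $R\ge R_0$. For every admissible solution and every detector,
\begin{equation}\label{eq:xray}
\bigg|\mathscr M_R(\psi;\eta,\varphi)-\int\zeta(y)^2\eta(y)\,Xq[\psi](y,e)\,dy\bigg|\le CR^{-1/4}\|\eta\|_{C^2}\|\varphi\|_{C^2},
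\end{equation}
where $C$ depends only on $M$, $d$, $\rho$, and $\|\zeta\|_{C^2}$.
\end{theorem}

\begin{proof}
By homogeneity we may assume $\|\eta\|_{C^2}=\|\varphi\|_{C^2}=1$. Apply Lemma~\ref{lem:reading} and Theorem~\ref{thm:expansion} with $u=Re$ and $L=\max\{4d,3\rho\}$. Since $R\tau_R^{5/4}=CR^{-1/4}$,
\[
\mathscr M_R=R\int_0^{\tau_R}\!\!\int_\Omega\br{Q_{t,x}(U,U),\phi}\,dx\,dt+O(R^{-1/4}).
\]
Put $y=x-tRe$ and $w=v-Re$. Then $U=\zeta(y-tw)\psi(w)$ and $\phi=\eta(y-tw)\varphi(w)$. As functions of $w$,
\[
|U-\zeta(y)\psi|\le Ct\,\one_{\Ball_\rho},\qquad \|\phi-\eta(y)\varphi\|_{C^2}\le Ct.
\]
The function $W(|w-w_*|)$ is integrable on $\Ball_\rho\times\Ball_\rho$. Translation invariance and Lemma~\ref{lem:T} therefore give
\[
\br{Q_{t,x}(U,U),\phi}=\zeta(y)^2\eta(y)\,q[\psi](x)+O(t).
\]
The error contributes $O(R\tau_R^2)=O(R^{-1})$. With $s=Rt$, the main term becomes
\[
\int\zeta(y)^2\eta(y)\int_0^{5d}q[\psi](y+se)\,ds\,dy.
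\]
If $y\in Z_e$ and $y+se\in\Omega$, then $d<s<4d$. The inner integral is thus $Xq[\psi](y,e)$.
\end{proof}

Choose $\alpha\in C_c^\infty((-\frac{11}4d,-\frac94d))$ with integral one, and a smooth function $\beta$ equal to $1$ on $[0,d]$ and to $0$ on $[\frac32d,\infty)$. For $\xi\perp e$, define
\begin{equation}\label{eq:eta-xi}
\eta_\xi(y)=e^{-\mathsf iy\cdot\xi}\alpha(y\cdot e)\beta(|P_ey|).
\end{equation}
Then $\|\eta_\xi\|_\infty\le C$, $\|\eta_\xi\|_{C^2}\le C\br\xi^2$, and $\zeta_e=1$ on $\supp\eta_\xi$. If $q$ is bounded and supported in $\ol\Omega$, Fubini's theorem gives the Fourier slice identity
\begin{equation}\label{eq:slice}
\int\zeta_e(y)^2\eta_\xi(y)\,Xq(y,e)\,dy=\widehat q(\xi).
\end{equation}

\subsection{Selection of the relative speed and the angular moment}

Fix $j\ge1$ and $r\in[1/\rho,\rho]$, and set $w_\pm=(\pm r/2,0,0)$. Let $0\le\psi_0\in C_c^\infty(\Ball_1)$ have $\|\psi_0\|_{C^2}=1$, and put $m_0=\int\psi_0\,dw>0$. For $0<\delta\le1/(4\rho)$, define
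\[
\psi_\pm(w)=\delta^2\psi_0\Big(\frac{w-w_\pm}\delta\Big).
\]
These packets have mass $m_0\delta^5$ and disjoint supports. The profiles $\psi_+$, $\psi_-$, and $\psi_++\psi_-$ belong to $\mathscr B_\rho$. Choose $\varphi_j\in C_c^\infty(\Ball_{3\rho})$ such that
\[
\varphi_j(w)=(2w^1/r)^{2j}\qquad\text{on }\Ball_{2\rho},
\]
where $w^1$ is the first component of $w$. We use a fixed cutoff, so that $\|\varphi_j\|_{C^2}\le C(j,\rho)$.

Collisions within one packet have small relative speeds, where the law may be singular. We remove them by polarization. With the filter $\varphi=\varphi_j$, set
\begin{align}
q_\delta&=-\frac{q[\psi_++\psi_-]-q[\psi_+]-q[\psi_-]}{2m_0^2\delta^{10}},\label{eq:q-delta}\\
\mathscr P_R^\delta(\eta)&=-\frac{\mathscr M_R(\psi_++\psi_-;\eta,\varphi_j)-\mathscr M_R(\psi_+;\eta,\varphi_j)-\mathscr M_R(\psi_-;\eta,\varphi_j)}{2m_0^2\delta^{10}}.\label{eq:polarized}
\end{align}

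\begin{lemma}[Velocity localization]\label{lem:localization}
For every $x$, one has $|q_\delta(x)-\Sigma_j(x,r)|\le C\delta\,\one_\Omega(x)$, where $C=C(M,\rho,j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $-q_\delta(x)$ is the mean of
\[
\tfrac12\big[\T_{0,x}\varphi_j(w,w_*)+\T_{0,x}\varphi_j(w_*,w)\big]
\]
for the probability measure proportional to $\psi_+(w)\psi_-(w_*)\,dw\,dw_*$. On the convex set $\{|w-w_+|\le\delta,\ |w_*-w_-|\le\delta\}$, the relative speed lies in $[r/2,3r/2]$. There the second line of \eqref{eq:Ltheta} is Lipschitz in $(w,w_*)$, uniformly in $\theta\in I$. The same is true of the density of $\m$ with respect to $\nu$, by \eqref{eq:K1}. The mean therefore differs from the value at $(w_+,w_-)$ by at most $C\delta$.

For the pair $(w_\pm,w_\mp)$, the outgoing velocity is $w'=r\sigma/2$, and its first component is $\pm(r/2)\cos\theta$. Hence
\[
\Lc_\theta\varphi_j(w_\pm,w_\mp)=\frac{\cos^{2j}\theta-1}{\sin^2(\theta/2)}
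\]
for $\theta>0$, and for $\theta=0$ by continuity. Thus $\T_{0,x}\varphi_j(w_\pm,w_\mp)=-\Sigma_j(x,r)$.
\end{proof}

\begin{proposition}[Error for finite speed and packet width]\label{prop:finite}
Let $\xi\perp e$ and $R\ge R_0$. For any choice of the three admissible solutions in \eqref{eq:polarized},
\begin{equation}\label{eq:finite}
\big|\mathscr P_R^\delta(\eta_\xi)-\widehat\Sigma_j(\xi,r)\big|\le C\big(\delta+\delta^{-10}R^{-1/4}\br\xi^2\big),
\end{equation}
where $C=C(M,d,\rho,j)$. More precisely, $|\mathscr P_R^\delta(\eta_\xi)-\widehat q_\delta(\xi)|\le C\delta^{-10}R^{-1/4}\br\xi^2$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:xray} and \eqref{eq:slice} to each of the three readings to obtain the second estimate. Lemma~\ref{lem:localization} gives $|\widehat q_\delta-\widehat\Sigma_j|\le C\delta$.
\end{proof}

\section{Recovery of the collision law}\label{sec:recovery}

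\subsection{Uniqueness and reconstruction}

\begin{lemma}[The angular moment problem]\label{lem:moments}
The numbers $\Sigma_j(x,r)$, $j\ge1$, determine the measure $\m(0,x,r;\cdot)$. Moreover, $\m(0,x,r;\{0\})=\lim_{j\to\infty}\Sigma_j(x,r)/(4j)$.
\end{lemma}

\begin{proof}
We have $\Sigma_0=0$ and $1-\cos^2\theta=2(1+\cos\theta)\sin^2(\theta/2)$. Hence
\begin{equation}\label{eq:moments}
\Sigma_{j+1}-\Sigma_j=2\int_I\cos^{2j}\theta\,(1+\cos\theta)\,\m(0,x,r;d\theta),\qquad j\ge0.
\end{equation}
The function $\cos^2\theta$ is injective on $I$, so polynomials in $\cos^2\theta$ are dense in $C(I)$. Since $1+\cos\theta\ge1$, formula \eqref{eq:moments} determines the integral of every continuous function against $\m$. By dominated convergence, its right-hand side tends to $4\m(0,x,r;\{0\})$. Taking Ces\`aro means proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
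Part (i) follows from Theorem~\ref{thm:existence} and the choice of $R_0$ before Theorem~\ref{thm:xray}. Part (iii) follows from Proposition~\ref{prop:finite} and Lemma~\ref{lem:moments}, with $\rho\ge\max\{r,1/r\}$.

We prove (ii). Choose $M$ with $\m_1,\m_2\in\K(M)$, and use superscripts to distinguish the two laws. For two fluxes $J^1,J^2$ generated by the same beam, \eqref{eq:reading} gives
\begin{equation}\label{eq:difference}
|\mathscr M_R^1-\mathscr M_R^2|\le R\|\eta\|_\infty\|\varphi\|_\infty\|J^1-J^2\|_{L^1}.
\end{equation}
Fix $\psi\in\mathscr B_\rho$, a filter $\varphi$, and $\xi\in\R^3$, and choose $e\perp\xi$. By \eqref{eq:hyp}, there are speeds $R_n\to\infty$ and admissible solutions for which the right-hand side of \eqref{eq:difference}, with $\eta=\eta_\xi$, tends to zero. Theorem~\ref{thm:xray} and \eqref{eq:slice} show that $q^1[\psi]$ and $q^2[\psi]$ have the same Fourier transform at $\xi$. Since $\xi$ is arbitrary, $q^1[\psi]=q^2[\psi]$ almost everywhere.

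By \eqref{eq:q-delta} and Lemma~\ref{lem:localization}, it follows that $\Sigma_j^1(\cdot,r)=\Sigma_j^2(\cdot,r)$ almost everywhere, for each $j$ and $r$. Outside one null set of points $x$, this holds for all $j$ and all rational $r>0$. By \eqref{eq:K1}, $\Sigma_j(x,r)$ is continuous in $r$, so it holds for all $r>0$. Lemma~\ref{lem:moments} completes the proof.
\end{proof}

\subsection{Stability and local measurements}

\begin{corollary}[Error in the measured flux]\label{cor:stability}
Let $\m_1,\m_2\in\K(M)$, $\rho\ge1$, and $j\ge1$. There are $C,\eps_0>0$, depending only on $M,d,\rho,j$, with the following property. Suppose that $0<\eps\le\eps_0$ and that, at the single speed $R=\eps^{-4/5}$,
\[
\dist_{L^1}\big(\A_{\m_1,R}(e,\psi),\A_{\m_2,R}(e,\psi)\big)\le\eps\qquad\text{for all }e\in\Sph,\ \psi\in\mathscr B_\rho.
\]
Then
\[
\sup_{1/\rho\le r\le\rho}\big\|\Sigma_j^1(\cdot,r)-\Sigma_j^2(\cdot,r)\big\|_{H^{-4}(\R^3)}\le C\eps^{1/55}.
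\]
\end{corollary}

\begin{proof}
For each beam, choose fluxes with $\|J^1-J^2\|_{L^1}\le2\eps$. By \eqref{eq:difference} and \eqref{eq:finite},
\[
\big|\widehat\Sigma_j^1(\xi,r)-\widehat\Sigma_j^2(\xi,r)\big|\le C\big(\delta+\delta^{-10}R^{-1/4}\br\xi^2+\delta^{-10}R\eps\big).
\]
We have $R^{-1/4}=R\eps=\eps^{1/5}$. For $\delta=\eps^{1/55}$, the right-hand side is at most $C\eps^{1/55}\br\xi^2$. The conditions $R\ge R_0$ and $\delta\le1/(4\rho)$ hold when $\eps_0$ is small. Finally, $\br\xi^{-4}$ is integrable on $\R^3$.
\end{proof}

For local data we use Helgason's support theorem \cite[Chapter~I, Section~2]{Hel}. It states that a continuous compactly supported function on $\R^3$ vanishes outside a compact convex set if its integral over every plane disjoint from that set is zero.

\begin{corollary}[Sources and detectors on part of the boundary]\label{cor:local}
Let $\Gamma\subset\p\Omega$ be relatively open, and let $\mathcal K$ be the convex hull of $\p\Omega\setminus\Gamma$. Let $\m_1,\m_2\in\K$. Consider the beams \eqref{eq:beam}, with arbitrary $\zeta\in C_c^2(Z_e;[0,1])$, whose incoming data are supported in $\{x\in\Gamma\}$ for all large $R$. Suppose that \eqref{eq:hyp} holds for these beams, with the $L^1$ norm restricted to $\{x\in\Gamma\}$. Then
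\[
\m_1(0,x,r;\cdot)=\m_2(0,x,r;\cdot)\qquad\text{for almost every }x\in\Omega\setminus\mathcal K\text{ and every }r>0.
\]
If $\Omega$ is strictly convex and both laws are independent of $x\in\Omega$, any nonempty $\Gamma$ suffices for equality in all of $\Omega$.
\end{corollary}

\begin{proof}
Fix $\psi$ and $\varphi$, and set $q=q^1[\psi]-q^2[\psi]$. For $e\in\Sph$, let $O_e$ be the open set of $y\in Z_e$ such that $y+\R e$ misses the compact set $\mathcal K$. Given $\eta\in C_c^2(O_e)$, choose $\zeta\in C_c^2(O_e;[0,1])$ equal to one on $\supp\eta$. For $0\le t\le\tau_R$, the spatial supports of the free beam and of the detector lie within $O(R^{-1})$ of $\supp\zeta+\R e$. For large $R$ they meet $\p\Omega$ only in $\Gamma$. The hypothesis, \eqref{eq:difference}, and Theorem~\ref{thm:xray} give
\[
\int\eta(y)\,Xq(y,e)\,dy=0.
\]
For every $e$, the integral of $q$ thus vanishes on almost every line parallel to $e$ that misses $\mathcal K$.

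Let $q_\eps$ be the convolution of $q$ with a mollifier supported in $\Ball_\eps$. Its integral vanishes on every line at distance greater than $\eps$ from $\mathcal K$, and hence on every such plane. By the support theorem, $q_\eps$ vanishes outside the closed $\eps$-neighborhood of $\mathcal K$. Letting $\eps\to0$ gives $q=0$ almost everywhere outside $\mathcal K$. We conclude as in the proof of Theorem~\ref{thm:main}.

If $\Omega$ is strictly convex, each point of $\Gamma$ is an extreme point of $\ol\Omega$ and so does not belong to $\mathcal K$. Then $\Omega\setminus\mathcal K$ is a nonempty open set, which proves the last assertion.
\end{proof}

\subsection{Physical interpretation and scope}

For the law \eqref{eq:law},
\[
\Sigma_j=\int_{\Sph}(1-\cos^{2j}\theta)B\,d\sigma+16j\Lambda.
\]
Up to normalization, the first term is $r$ times the transport cross section of order $2j$ in the Chapman--Enskog theory \cite{CC}. The case $j=1$ is the viscosity cross section. These quantities are finite although the total cross section is not, and they are what the fast beams measure.

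\para{Coulomb collisions} Suppose that $B=0$ and $\Lambda=a(t,x)r^{-3}$, where $a$ is proportional to the Coulomb logarithm. Then $a(0,x)=r^3\Sigma_1(x,r)/16$. One relative speed and one quadratic filter determine $a$, with the stability of Corollary~\ref{cor:stability}.

\para{Inverse power potentials} Suppose that $\Lambda=0$ and $B=a(t,x)r^{1-4/p}b_p(\theta)$, where $b_p$ is the angular kernel of the potential $|x|^{-p}$. At points where $a>0$, the ratio of the values of $\Sigma_1$ at two relative speeds determines $p$. Either value then determines $a$.

\para{Limits of the result} The domain is initially empty, the law is Galilean invariant and isotropic, and the equation has no external or self-consistent force. The stationary problem of \cite{LUY}, in which the kernel need not be Galilean invariant, is not covered. Condition \eqref{eq:K2} excludes the Landau operator with $\gamma'>0$, because the proof controls the collision term by the energy alone. Exact recovery uses arbitrarily large beam speeds. The stability estimate applies to each coefficient $\Sigma_j$ separately, with a constant depending on $j$, and we do not claim that its exponent is sharp.

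\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{AV} R. Alexandre and C. Villani, \emph{On the Boltzmann equation for long-range interactions}, Comm. Pure Appl. Math. 55 (2002), 30--70.

\bibitem{BKLL} T. Balehowsky, A. Kujanp\"a\"a, M. Lassas, and T. Liimatainen, \emph{An inverse problem for the relativistic Boltzmann equation}, Comm. Math. Phys. 396 (2022), 983--1049.

\bibitem{BGL} C. Bardos, F. Golse, and C. D. Levermore, \emph{Fluid dynamic limits of kinetic equations II. Convergence proofs for the Boltzmann equation}, Comm. Pure Appl. Math. 46 (1993), 667--753.

\bibitem{CC} S. Chapman and T. G. Cowling, \emph{The Mathematical Theory of Non-uniform Gases}, 3rd ed., Cambridge University Press, 1970.

\bibitem{CLW} K. Chen, Q. Li, and L. Wang, \emph{Stability of inverse transport equation in diffusion scaling and Fokker--Planck limit}, arXiv:1708.03063.

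\bibitem{CS} M. Choulli and P. Stefanov, \emph{Inverse scattering and inverse boundary value problems for the linear Boltzmann equation}, Comm. Partial Differential Equations 21 (1996), 763--785.

\bibitem{Deng} D. Deng, \emph{The non-cutoff Boltzmann equation in bounded domains}, arXiv:2308.00494.

\bibitem{DLVM} R. J. DiPerna and P.-L. Lions, \emph{Global weak solutions of Vlasov--Maxwell systems}, Comm. Pure Appl. Math. 42 (1989), 729--757.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. 130 (1989), 321--366.

\bibitem{EW} V. Enss and R. Weder, \emph{The geometrical approach to multidimensional inverse scattering}, J. Math. Phys. 36 (1995), 3902--3921.

\bibitem{GPV} I. M. Gamba, V. Panferov, and C. Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. 194 (2009), 253--282.

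\bibitem{Hel} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{HST} C. Henderson, S. Snelson, and A. Tarfulea, \emph{Classical solutions of the Boltzmann equation with irregular initial data}, arXiv:2207.03497.

\bibitem{JZ} N. Jiang and X. Zhang, \emph{Global existence of renormalized solutions to Boltzmann equations with incoming boundary condition and non-cutoff kernel}, arXiv:1701.04146.

\bibitem{LLS} R.-Y. Lai, Q. Li, and W. Sun, \emph{Reconstruction of the doping profile in Vlasov--Poisson system}, Inverse Problems 40 (2024).

\bibitem{LUY} R.-Y. Lai, G. Uhlmann, and Y. Yang, \emph{Reconstruction of the collision kernel in the nonlinear Boltzmann equation}, SIAM J. Math. Anal. 53 (2021), 1049--1069.

\bibitem{LY} R.-Y. Lai and L. Yan, \emph{Stable determination of time-dependent collision kernel in the nonlinear Boltzmann equation}, arXiv:2309.03368.

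\bibitem{LZ} R.-Y. Lai and H. Zhou, \emph{The BGK model with in-flow boundary condition: forward and inverse problems}, arXiv:2607.02831.

\bibitem{LO} L. Li and Z. Ouyang, \emph{Determining the collision kernel in the Boltzmann equation near the equilibrium}, arXiv:2205.06387.

\bibitem{LL} Y.-H. Lin and H. Liu, \emph{Tomography of reactive Boltzmann kernels from product fluxes}, arXiv:2609.39770.

\bibitem{OA} OpenAI, \emph{Nonuniqueness for the periodic hard-sphere Boltzmann equation}, preprint, 2026, github.com/openai/math.

\bibitem{OW} Z. Ouyang and L. Wu, \emph{Global well-posedness of Landau equation in bounded domains}, arXiv:2610.40517.

\bibitem{Ukai} S. Ukai, \emph{Local solutions in Gevrey classes to the nonlinear Boltzmann equation without cutoff}, Japan J. Appl. Math. 1 (1984), 141--156.

\bibitem{Vil} C. Villani, \emph{On the Cauchy problem for Landau equation: sequential stability, global existence}, Adv. Differential Equations 1 (1996), 793--816.

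\end{thebibliography}

\end{document}
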